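\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pb}{\mathcal P}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\RC}{\mathbf{RC}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{df}

\begin{document}

\title{Sharp Robustness and Phase Transitions\\ for Sparse Analysis Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vaiter, Peyr\'e, Dossal and Fadili proved that $\ell^1$-analysis regularization recovers the sign of the analysis coefficients at low noise when a criterion $\IC$ is smaller than one. We sharpen this theorem and extend it to all values of $\IC$. For any measurement operator and any dictionary, we find the exact set of noise levels and regularization parameters for which the sign is recovered, we describe the low-noise solutions when the criterion fails, and we characterize robustness to arbitrary bounded noise.

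For Gaussian measurements and any dictionary, we then compute the exact law of the sign selected at low noise. This gives the number of measurements needed for sign recovery, a necessary and sufficient condition for this threshold to be sharp, and the dimension of the selected cospace below the threshold. For total variation, the threshold is asymptotic to $2(N-k)\log k$ for a signal of length $N$ with $k$ equispaced alternating jumps, and is of order $k(\log N)^{3/2}$ for an image with $k$ separated spikes.
\end{abstract}

\begin{IEEEkeywords}
analysis regularization, support recovery, noise robustness, phase transition, compressed sensing, total variation, Fused Lasso.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Inverse Problems and Analysis Priors}

A signal $x_0\in\RR^N$ is observed through $y=\Phi x_0+w\in\RR^Q$, where $w$ is noise. Given a dictionary $D=(d_i)_{i=1}^P$ of vectors of $\RR^N$, we put $R(x)=\|D^*x\|_1$ and estimate $x_0$ by solving
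\begin{equation}\tag{$\Pb_\lambda(y)$}
\min_{x\in\RR^N}\ \tfrac12\|y-\Phi x\|^2+\lambda R(x),\qquad \lambda>0 .
\end{equation}
This quadratic program always has a solution. Its noiseless counterpart $\Pb_0(y)$ minimizes $R(x)$ subject to $\Phi x=y$. The signal $x_0$ is \emph{identifiable} if it is the only solution of $\Pb_0(\Phi x_0)$.

Let $s=\sign(D^*x_0)$, and let $T$ be the smallest nonzero value of $|\dotp{d_i}{x_0}|$. The main theorem of \cite{VPDF} assumes a restricted injectivity condition and an inequality $\IC(s)<1$, both recalled below. It provides constants $c_J,\tilde c_J$ such that, for $c_J\|w\|<\lambda<\tilde c_JT$, the solution $x^\star$ is unique and $\sign(D^*x^\star)=s$. This raises three questions. How much noise can really be tolerated? What is recovered when $\IC(s)\ge1$? How many random measurements make $\IC(s)<1$? We treat all three for an arbitrary dictionary.

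\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $P_C$ for the projection on a closed convex set $C$, and $\ri C$ for its relative interior. The submatrix $D_J$ consists of the columns indexed by $J$. The symbol $\chi_n$ denotes the norm of a standard Gaussian vector of $\RR^n$.

\subsection{Signs, Cospaces and Faces}

We call $\sign(D^*x)$ the \emph{sign of $x$}. A vector $\sigma\in\{-1,0,1\}^P$ is \emph{feasible} if it is the sign of some $x$. Let $I_\sigma$ be its support and $J=I_\sigma^c$. We write $\tau\preceq\sigma$ if $\sigma$ agrees with $\tau$ on $I_\tau$. For a feasible $\sigma$, put
\begin{gather*}
\G_\sigma=\Ker D_J^*,\qquad m_\sigma=\dim\G_\sigma,\qquad C_\sigma=\{x:\sign(D^*x)\preceq\sigma\},\qquad e_\sigma=P_{\G_\sigma}D\sigma,\\
F_\sigma=D\sigma+D_J[-1,1]^J,\qquad R_\sigma(h)=\dotp{D\sigma}{h}+\|D_J^*h\|_1 .
\end{gather*}
The subspace $\G_\sigma$ is the \emph{cospace}. If $x$ has sign $\sigma$, then $\partial R(x)=F_\sigma$, which is a face of the polytope $Z=D[-1,1]^P$. This face has affine hull $e_\sigma+\G_\sigma^\perp$ and support function $R_\sigma$. Moreover $R(x+th)=R(x)+tR_\sigma(h)$ for small $t>0$. Since $\dotp{e_\sigma}{x}=R(x)$, we have $e_\sigma\neq0$ whenever $\sigma\ne0$.

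The restricted injectivity condition is
\begin{equation}\tag{$H_\sigma$}
\Ker\Phi\cap\G_\sigma=\{0\}.
\end{equation}
When it holds, let the columns of $U$ form a basis of $\G_\sigma$, and put
\[
A_\sigma=U(U^*\Phi^*\Phi U)^{-1}U^*,\qquad p_\sigma=\Phi A_\sigma e_\sigma,\qquad \Pi_\sigma=\mathrm{Id}-\Phi A_\sigma\Phi^* .
\]
Thus $\Pi_\sigma$ is the orthogonal projector on $(\Phi\G_\sigma)^\perp$. The vector $p_\sigma$ is the only solution of $P_{\G_\sigma}\Phi^*p=e_\sigma$ in $\Phi\G_\sigma$, and it is the solution of least norm. The criterion of \cite{VPDF} is
\[
\IC(\sigma)=\min\{\|u\|_\infty:\ D_Ju=\Phi^*p_\sigma-D\sigma\}.
\]
Hence $\IC(\sigma)\le1$ means $\Phi^*p_\sigma\in F_\sigma$, and $\IC(\sigma)<1$ means $\Phi^*p_\sigma\in\ri F_\sigma$. The letter $s$ always denotes the sign of $x_0$.

\subsection{Organization of this Paper}

The results are stated in Section~\ref{sec:contrib} and compared with the literature in Section~\ref{sec:related}. Section~\ref{sec:examples} applies them to total variation and the Fused Lasso. Section~\ref{sec:proofs} proves the theorems.

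\section{Contributions}\label{sec:contrib}

Our results fall into four groups.
\begin{enumerate}
\item \textbf{Robustness to small noise:} the exact region of noise levels and parameters in which a given sign is recovered.
\item \textbf{Beyond the criterion:} the set of low-noise solutions, with no assumption on $\IC$ or on injectivity.
\item \textbf{Robustness to bounded noise:} a necessary and sufficient condition, with the best constant.
\item \textbf{Gaussian measurements:} the exact law of the selected sign, the threshold for sign recovery, and the size of the selected cospace below it. These are the principal results.
\end{enumerate}

\subsection{Robustness to Small Noise}

\begin{defn}
Let $\sigma$ be feasible and assume $(H_\sigma)$. Put $\Nn_\sigma=\{h:\Phi h\perp\Phi\G_\sigma\}$ and
\[
a_i=\dotp{d_i}{A_\sigma d_i}^{1/2},\qquad b_i=\sigma_i\dotp{d_i}{A_\sigma e_\sigma}\qquad(i\in I_\sigma).
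\]
If $\IC(\sigma)<1$, put
\[
c_\sigma=\max_{h\in\Nn_\sigma\setminus\{0\}}\frac{\|\Phi h\|}{R_\sigma(h)},
\]
with $c_\sigma=0$ if $\Nn_\sigma=\{0\}$.
\end{defn}
The denominator is positive by Lemma~\ref{lem:dual} below. Also $a_i>0$, because $d_i\notin\G_\sigma^\perp$ for $i\in I_\sigma$.

\begin{thm}\label{thm:small}
Let $\sigma\succeq s$ be feasible and let $\lambda,\varepsilon>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $w$ with $\|w\|<\varepsilon$, the problem $\Pb_\lambda(\Phi x_0+w)$ has a unique solution, and its sign is $\sigma$.
\item[(b)] Condition $(H_\sigma)$ holds, $\IC(\sigma)<1$, and
\begin{equation}\label{eq:region}
c_\sigma\varepsilon\le\lambda,\qquad a_i\varepsilon+b_i\lambda\le|\dotp{d_i}{x_0}|\quad\text{for all }i\in I_\sigma .
\end{equation}
\end{enumerate}
In this case the solution is
\begin{equation}\label{eq:cand}
\hat x=x_0+A_\sigma\Phi^*w-\lambda A_\sigma e_\sigma .
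\end{equation}
\end{thm}

For $\sigma=s$ this is Theorem~1 of \cite{VPDF} with the largest possible range of parameters. If all $b_i\ge0$, the critical noise level is
\begin{equation}\label{eq:radius}
\varepsilon^\star=\min_{i\in I_s}\frac{|\dotp{d_i}{x_0}|}{a_i+c_sb_i}.
\end{equation}
For total variation with plateaus of length $L$, this exceeds the level obtained in \cite{VPDF} by a factor of order $L^{3/2}$; see Section~\ref{sub:tv}.

\begin{defn}
A feasible $\sigma\succeq s$ is \emph{stable} if $(H_\sigma)$ holds, $\IC(\sigma)<1$, and $b_i<0$ for all $i\in I_\sigma\setminus I_s$.
\end{defn}
By Theorem~\ref{thm:small}, $\sigma$ is stable exactly when (a) holds for some pair $(\lambda,\varepsilon)$. It then holds for $(t\lambda,t\varepsilon)$, $0<t\le1$, so there is at most one stable sign. The sign $s$ itself is stable if and only if $(H_s)$ holds and $\IC(s)<1$.

\subsection{Beyond the Criterion}

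Suppose that $x_0$ solves $\Pb_0(\Phi x_0)$. This is no loss of generality, since $x_0$ can be replaced by a solution without changing $y$. Let $p_0$ be the vector of least norm such that $\Phi^*p_0\in F_s$. Let $s^+\succeq s$ be the feasible sign such that $\Phi^*p_0\in\ri F_{s^+}$. For $\tau\preceq s^+$, define the cone
\[
W_\tau=\{h\in\G_{s^+}:\ s_j^+\dotp{d_j}{h}\ge0\text{ for all }j\in I_{s^+}\setminus I_\tau\}.
\]
We will see that $V=\{v\in W_s:\Phi v=-p_0\}$ is not empty. Let $s^-$ equal $s^+$ on $I_s$ and on the supports of the vectors $D^*v$, $v\in V$, and let it vanish elsewhere.

\begin{thm}\label{thm:beyond}
There are $c,\tilde c>0$, depending only on $\Phi$, $D$ and $s$, such that for $c\|w\|<\lambda<\tilde cT$ the set of solutions of $\Pb_\lambda(\Phi x_0+w)$ is
\begin{equation}\label{eq:solset}
\{x\in C_{s^+}:\ \Phi x=\Phi x_0-\lambda p_0+P_{\Phi W_{s^-}}(w)\}.
\end{equation}
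If $(H_{s^+})$ holds, the solution is unique, and the signs that occur as $w$ varies are exactly the feasible $\sigma$ with $s^-\preceq\sigma\preceq s^+$. Each occurs for all admissible $w$ in some nonempty open cone. In this case, moreover,
\[
\IC(s)<1\iff s^+=s,\qquad\qquad \IC(s)\le1\iff s^-=s .
\]
\end{thm}

At low noise, the regularized problem is thus a least squares fit of the noise by a fixed cone, plus a deterministic bias. The case $\IC(s)=1$, which the theorems of \cite{VPDF} do not cover, corresponds to $s^-=s\ne s^+$.

\subsection{Robustness to Bounded Noise}

Let $I$ be the support of a feasible sign, and let $S(I)$ be the set of feasible signs with support $I$. They share the same $\G$, $A$ and $\Nn$.

\begin{thm}\label{thm:bounded}
Assume that $\Phi$ is injective on $\G$, and let $c\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $x_0\in\G$, all $w$ and all $\lambda>c\|w\|$, the problem $\Pb_\lambda(\Phi x_0+w)$ has a unique solution $x^\star$, and $x^\star\in\G$.
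\item[(b)] $\IC(\sigma)<1$ and $c_\sigma\le c$ for every $\sigma\in S(I)$.
\end{enumerate}
In this case $\|x^\star-x_0\|\le\|A\|^{1/2}\|w\|+\lambda\max_{\sigma\in S(I)}\|Ae_\sigma\|$.
\end{thm}

Theorem~3 of \cite{VPDF} assumes $\RC(I)<1$, where $\RC(I)$ is the maximum of the expression defining $\IC$ over the whole cube $[-1,1]^I$. Theorem~\ref{thm:bounded} shows that only feasible signs matter. The improvement is strict for the Fused Lasso; see Section~\ref{sub:fused}.

\subsection{Gaussian Measurements}

In this subsection $\Phi$ has independent standard Gaussian entries and $s\ne0$. We put $K_\sigma=F_\sigma-e_\sigma$, which is a convex body in $\G_\sigma^\perp$.

\begin{thm}\label{thm:law}
Almost surely, $x_0$ is identifiable if and only if there is a stable sign. Let $\sigma\succeq s$ be feasible, and write $m=m_\sigma$, $e=e_\sigma$. If $m>Q$, then almost surely $\sigma$ is not stable. If $m\le Q$, then
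\begin{multline*}
\PP(\sigma\text{ is stable})=\PP\Big(\frac{\|e\|\,g}{\chi_{Q-m+1}}\in\ri K_\sigma\Big)\\
\times\PP\Big(\sigma_j\Big\langle d_j,\frac{g'}{\chi_{Q-m+2}}-\frac{e}{\|e\|}\Big\rangle>0\text{ for all }j\in I_\sigma\setminus I_s\Big),
\end{multline*}
where $g$ and $g'$ are standard Gaussian vectors of $\G_\sigma^\perp$ and $\G_\sigma\cap e^\perp$, independent of the $\chi$ variables. When this probability is positive, conditionally on $\sigma$ being stable,
\begin{equation}\label{eq:chi}
\|\Phi^*p_\sigma\|/\|p_\sigma\|\ \text{ has the law of }\ \chi_{Q+N+1-2m}.
\end{equation}
\end{thm}

For $\sigma=s$ the second factor equals one, and we get the exact probability that $\IC(s)<1$. The condition $0\in\ri K_s$ says that $\IC(s)<1$ for denoising. If it fails, $\ri K_s$ lies in an open half-space, and the probability is at most $1/2$ for every $Q$. If it holds, there is a threshold.

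\begin{defn}
Assume $0\in\ri K_s$ and $m_s<N$. Let $\|z\|_K=\inf\{t>0:z\in tK_s\}$ for $z\in\G_s^\perp$. Let $r$ be the distance from $0$ to the relative boundary of $K_s$. With $g$ standard Gaussian in $\G_s^\perp$, put
\[
\nu=\|e_s\|^2\,(\EE\|g\|_K)^2,\qquad\omega=\|e_s\|/r .
\]
\end{defn}

\begin{thm}\label{thm:threshold}
In this setting, let $Q\ge m_s$, $t\ge0$ and $\kappa=\exp\big(-t^2/(2+2\omega^2)\big)$.
\begin{enumerate}
\item[(i)] If $\sqrt{Q-m_s}\ge\sqrt\nu+t$, then $s$ is stable with probability at least $1-\kappa$.
\item[(ii)] If $\sqrt{Q-m_s+1}\le\sqrt\nu-\sqrt2\,\omega-t$, then for each fixed $w$, with probability at least $1-\kappa$, there is no $\lambda>0$ for which $\Pb_\lambda(\Phi x_0+w)$ has a solution of sign $s$.
\item[(iii)] Consider a sequence of pairs $(D,s)$ with $\nu\to\infty$. Call the threshold \emph{sharp} if, for every $\gamma\in(0,1)$, the probability that $s$ is stable tends to $1$ for $Q=m_s+\lceil(1+\gamma)\nu\rceil$ and to $0$ for $Q=m_s+\lfloor(1-\gamma)\nu\rfloor$. The threshold is sharp if and only if $\omega^2/\nu\to0$.
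\end{enumerate}
\end{thm}

\begin{rem}\label{rem:cov}
Gaussian rows with any invertible covariance $\Sigma$ are covered: substitute $x'=\Sigma^{1/2}x$ and replace $D$ by $\Sigma^{-1/2}D$. For the Lasso, where $D=\mathrm{Id}$, put $I=I_s$ and $\mu=\Sigma_{JI}\Sigma_{II}^{-1}s_I$. Then $0\in\ri K_s$ means $\|\mu\|_\infty<1$, and
\[
\nu=\dotp{s_I}{\Sigma_{II}^{-1}s_I}\Big(\EE\max_{j\in J}\frac{|z_j|}{1-\mu_j\sign z_j}\Big)^2,
\]
where $z$ is centered Gaussian with covariance $\Sigma_{JJ}-\Sigma_{JI}\Sigma_{II}^{-1}\Sigma_{IJ}$.
\end{rem}

Below the threshold, the stable sign has a larger cospace than $s$. Its dimension can be read from a denoising problem. For $g$ standard Gaussian in $\RR^N$, put
\[
\delta(t)=\EE\dist(g,tF_s)^2,\qquad\delta_*=\min_{t\ge0}\delta(t).
\]
For $t>0$, let $\df(t)=\EE\,m_{\sigma(g)}$, where $\sigma(g)$ is the feasible sign such that $P_{tF_s}(g)\in t\ri F_{\sigma(g)}$. This is the mean dimension of the cospace obtained by denoising $x_0+\varepsilon g$ with $\lambda=t\varepsilon$, in the limit $\varepsilon\to0$.

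\begin{thm}\label{thm:df}
Let $u\ge1$. Each of the following holds with probability at least $1-42\exp(-(u-1)^2/2)$.
\begin{enumerate}
\item[(i)] If $\sqrt Q\le\sqrt{\delta_*}-8u$, then $x_0$ is not identifiable.
\item[(ii)] If $\sqrt Q\ge\sqrt{\delta_*}+6u$, then there is a stable sign $\sigma$, and
\[
|m_\sigma-\df(t_Q)|\le8\,Q^{1/4}\sqrt{u(N+Q)},
\]
where $t_Q$ is the largest root of $\delta(t)=Q$.
\end{enumerate}
\end{thm}

Part (i) is a form of the known transition for identifiability \cite{ALMT}. We include it to show that (ii) starts at that transition. The constants do not depend on the dictionary. For fixed $u$, the error in (ii) is $o(Q)$ when $Q\gg N^{2/3}$; we do not claim that it is optimal.

\section{Related Works}\label{sec:related}

\subsection{Previous Works on Synthesis Robustness}

For $D=\mathrm{Id}$, the criteria $\IC$ and $\RC$ are due to Fuchs \cite{Fuchs} and Tropp \cite{Tropp}, and the candidate \eqref{eq:cand} goes back to \cite{Fuchs}. Duval and Peyr\'e \cite{DP} study the support of $s^+$, which they call the extended support. They prove that the Lasso selects it when, in our notation, $(H_{s^+})$ holds and $s^-=s^+$. Our stable signs are the analysis version of this situation. They examine the size of the extended support in compressed sensing numerically; Theorems~\ref{thm:law} and~\ref{thm:df} give its law and its typical value.

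Wainwright \cite{Wainwright} found the threshold $2k\log(N-k)$ for $k$-sparse vectors. For correlated Gaussian rows, his upper and lower constants differ in general, whereas Remark~\ref{rem:cov} gives the low-noise threshold itself. Conditioning on the restriction of $\Phi$ to the model subspace is the method of \cite{Wainwright} and \cite{CR}. The product in Theorem~\ref{thm:law} is analogous to the products of external and internal angles in \cite{DT}. Concentration of the size of the Lasso support in the noisy proportional regime is proved in \cite{CMW}.

\subsection{Previous Works on Analysis Robustness}

The theorem of \cite{VPDF} was extended to partly smooth regularizers in \cite{VPF}, again under a nondegeneracy condition and with sufficient constants. The condition of Lee, Sun and Taylor \cite{LST} involves the same supremum as $\RC$. Without nondegeneracy, Fadili, Malick and Peyr\'e \cite{FMP} prove an enclosure which reads $s\preceq\sigma\preceq s^+$ in our setting. Theorem~\ref{thm:beyond} determines which of these signs occur. Its proof rests on the classical fact that the projection on a polyhedron is locally a projection on a cone; see \cite{Haraux}.

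For fixed $\Phi$ and random noise, Graczyk et al.\ \cite{GSST} show that noiseless sign recovery is necessary for recovery with probability above $1/2$. Hejn\'y et al.\ \cite{HWBK} obtain the limiting law of the sign when $N$ is fixed and $Q\to\infty$. The law in Theorem~\ref{thm:law} is taken over $\Phi$, and holds for all $N$ and $Q$.

For Gaussian $\Phi$ and general convex priors, sharp results are known for identifiability \cite{ALMT} and for the low-noise squared error \cite{OTH}, where the equation $\delta(t)=Q$ already appears. The bounds for model recovery in \cite{CR,VGFP} concern particular norms. We know of no earlier threshold for sign recovery with a general dictionary.

The proof of Theorem~\ref{thm:df} uses Gordon's inequality to localize an optimizer, as in \cite{OTH,TOH}. The additional ingredient is the identity \eqref{eq:chi}, which converts a norm into a dimension. Approximate relations between such quantities were obtained by Bellec \cite{Bellec} from Stein's formula.

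\section{Examples}\label{sec:examples}

\subsection{Total Variation Denoising}\label{sub:tv}

Let $(D^*x)_j=x_{j+1}-x_j$ and $\Phi=\mathrm{Id}$. As observed in \cite{VPDF}, $e_s=Du$, where $u$ interpolates linearly between the signs of the jumps and the boundary values $u_0=u_N=0$.

Suppose first that $x_0$ has $k\ge3$ jumps of alternating signs, separating $k+1$ plateaus of length $L\ge2$. Then $e_s$ equals $\pm2/L$ on the inner plateaus and $\pm1/L$ on the two outer ones, so
\[
\|e_s\|^2=(4k-2)/L .
\]
A vector $z\in\G_s^\perp$ has zero sum on each plateau. Let $S_j$ be its partial sums within one plateau. Up to the sign of $z$ on that plateau, the condition $z\in tK_s$ reads, for $0<j<L$,
\[
|1-2j/L-S_j/t|\le1\ \ \text{(inner plateau)},\qquad|j/L-S_j/t|\le1\ \ \text{(outer plateau)},
\]
where $j$ is counted from the boundary on an outer plateau. Hence $\|z\|_K$ is a maximum of one contribution per plateau. An inner plateau contributes $L/2$ times the largest mean of $-z$ over a proper initial or final segment. An outer plateau contributes at most $L$ times the largest absolute value of such a mean, and at least $L$ times the entry next to the jump.

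As a functional on $\G_s^\perp$, the mean over $j$ points has norm $(1/j-1/L)^{1/2}$. Therefore $c_s=1/r=\sqrt{L(L-1)}$. Also $a_i=\sqrt{2/L}$, and $b_i=4/L$ except at the two extreme jumps, where $b_i=3/L$. If all jumps have height $T$, then \eqref{eq:radius} gives
\[
\varepsilon^\star=\frac{T}{\sqrt{2/L}+4\sqrt{1-1/L}}\ge\frac T5 .
\]
The proof in \cite{VPDF} uses $c_J=\|D_J^+\|_{2,\infty}/(1-\IC(s))\asymp L^{3/2}$ and $\tilde c_J\asymp1$. It therefore covers noise of size $TL^{-3/2}$ only.

Suppose now that $x_0$ has \emph{staircase plateaus}, that is, plateaus lying between two jumps of equal sign, of lengths $L_1,\dots,L_n\ge2$. Then $\IC(s)=1$, $p_0=e_s$ and $s^-=s$. The sign $s^+$ extends the sign of the two jumps across each staircase plateau. By Theorem~\ref{thm:beyond}, the solution is $x_0-\lambda e_s$, plus the monotone regression of $w$ on each staircase plateau, plus the mean of $w$ on every other plateau.

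A nondecreasing regression is constant exactly when every initial mean is at least the overall mean. Generically, exactly one cyclic shift of the data has this property. So if $w$ has i.i.d.\ entries with a continuous law, small enough for Theorem~\ref{thm:beyond} to apply, the jump set is recovered with probability exactly $1/(L_1\cdots L_n)$.

\subsection{Total Variation Compressed Sensing}

\begin{prop}
For the alternating signal above, as $k\to\infty$ and uniformly in $L\ge2$, we have $\nu\sim2(N-k)\log k$, and the threshold is sharp.
\end{prop}
\begin{proof}
Put $\vartheta=\frac12\sqrt{L(L-1)}$. The mean of $g$ over $j$ points has variance at most $(1-1/L)/j$. Summing fourth moments over $j$ shows that the contribution of each plateau to $\|g\|_K$ has expectation $O(\vartheta)$. The contributions of the inner plateaus are $\vartheta$-Lipschitz, so $\EE\|g\|_K\le\vartheta(\sqrt{2\log k}+O(1))$. Segments of length one show that $\|g\|_K$ dominates the maximum of $k-1$ independent centered Gaussians of variance $\vartheta^2$. Thus $\EE\|g\|_K\sim\vartheta\sqrt{2\log k}$. It follows that $\nu\sim2k(L-1)\log k\sim2(N-k)\log k$ and $\omega^2/\nu\sim2/\log k$.
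\end{proof}

This is Wainwright's threshold with $k$ and $N-k$ exchanged. Exact recovery of these jumps takes more than $N$ Gaussian measurements, although $O(k\log^2N)$ suffice for identifiability \cite{GMS}.

The behavior in two dimensions is different. Let $\Lambda=\{1,\dots,n\}^2$ and $N=n^2$. Extend images by zero outside $\Lambda$, and let $R(x)=\sum|x_v-x_{v'}|$, summed over the edges of $\mathbb Z^2$ that meet $\Lambda$.

\begin{prop}
Let the support $E$ of $x_0$ consist of $k\ge1$ pixels, none on the border of $\Lambda$, any two of which differ by at least $3$ in both coordinates. For $N$ large, $\nu\asymp k(\log N)^{3/2}$ with absolute constants, and the threshold is sharp as $N\to\infty$.
\end{prop}

We use the following estimate of Ding and Wirth \cite{DW}, who trace it to work of Leighton, Shor and Talagrand on matchings. Let $(g_v)$ be independent standard Gaussians, and let $|\partial B|$ be the number of edges leaving $B$. For $n\ge3$,
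\begin{equation}\label{eq:DW}
\EE\max_B\frac{\sum_{v\in B}g_v}{|\partial B|}\asymp(\log n)^{3/4},
\end{equation}
where $B$ ranges over the connected subsets of $\{-n,\dots,n\}^2$ containing the origin.

\begin{proof}
Here $\G_s=\RR^E$, $\|e_s\|^2=16k$, and $J$ consists of the edges that do not meet $E$. We have $K_s=Z_J-f$, where $Z_J=D_J[-1,1]^J$, and $f$ equals $\sign(x_{0,v})$ on the four neighbors of each $v\in E$ and vanishes elsewhere.

From the right neighbor of $v$, send a flow $1/3$ to the right along its row until it leaves $\Lambda$. Send $1/3$ to each of its two vertical neighbors, and from there to the right in the same way. Treat the other three neighbors by rotation. All these paths lie in $J$ and are edge-disjoint, also for different $v$. Hence $f\in\frac13Z_J$, and $\frac23Z_J\subset K_s\subset\frac43Z_J$.

Next we compare the gauges of $Z_J$ and $Z$. Extend $h\in\G_s^\perp$ to $\tilde h$ by copying at each $v\in E$ the value of its right neighbor. Each of the three other differences at $v$ is bounded by the variation of $h$ along the $8$-cycle around $v$. These cycles are disjoint, so $R(\tilde h)\le4\|D_J^*h\|_1$. By duality, $\|z\|_Z\le\|z\|_{Z_J}\le4\|z\|_Z$ on $\G_s^\perp$. Therefore
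\[
\tfrac34\|z\|_Z\le\|z\|_K\le6\|z\|_Z,\qquad\text{where}\quad\|z\|_Z=\max_{\emptyset\ne B\subset\Lambda}\frac{|\sum_{v\in B}z_v|}{|\partial B|}
\]
by the coarea formula. The maximum is attained at a connected set. Since $|\partial B|\ge4\sqrt{|B|}$, each ratio is $\frac14$-Lipschitz in $z$. In particular $1/r\le3/2$.

By Jensen's inequality, adding Gaussian entries on $E$ can only increase $\EE\|g\|_Z$. Then $\|g\|_Z$ is at most the maximum of $2N$ variables distributed as the maximum in \eqref{eq:DW}, one for each base point and each sign. By concentration, $\EE\|g\|_Z\le C(\log n)^{3/4}+\frac14\sqrt{2\log(2N)}$. Conversely $k\le n$, so $\Lambda\setminus E$ contains a square of side of order $\sqrt n$. Applying \eqref{eq:DW} in this square gives the matching lower bound. Thus $\nu\asymp k(\log N)^{3/2}$, while $\omega^2\le36k$.
\end{proof}

\subsection{Fused Lasso Denoising}\label{sub:fused}

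Let $R(x)=\sum_j|x_{j+1}-x_j|+\theta\|x\|_1$ with $\theta>0$, and let $\Phi=\mathrm{Id}$. Let $x_0$ be the indicator of a block $B=\{i,\dots,i'\}$, $i<i'$, with more than $1/\theta$ zeros on each side. Then $\G_s=\RR x_0$ and $S(I)=\{\pm s\}$ for $I=I_s$.

For $h\perp x_0$, split $R_s(h)$ into three parts. The entries in $B$ contribute $h_i+h_{i'}$ plus the variation of $h$ on $B$. This is at least $2\max_Bh$, which is positive unless $h_B=0$. The entries to the left contribute
\[
-h_{i-1}+\sum_{j<i-1}|h_{j+1}-h_j|+\theta\sum_{j<i}|h_j|\ \ge\ \theta\sum_{j<i}|h_j|-\min_{j<i}|h_j|,
\]
which is positive unless they all vanish. The right side is symmetric. By Lemma~\ref{lem:dual}, $\IC(\pm s)<1$, so Theorem~\ref{thm:bounded} applies.

On the other hand, pairing the equation that defines $\RC$ with $h\perp x_0$ gives $\RC(I)\ge\|D_I^*h\|_1/\|D_J^*h\|_1$. Taking $h_i=1$, $h_{i'}=-1$ and zeros elsewhere yields $\RC(I)\ge1+\theta$. So the condition of \cite{VPDF} fails for every $\theta$.

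\section{Proofs}\label{sec:proofs}

\subsection{Preparatory Lemmata}

The first lemma collects standard facts.

\begin{lem}\label{lem:faces}
\begin{enumerate}
\item[(i)] If $\eta\in\ri F_\sigma$, then $\eta\in\partial R(x)$, that is $\dotp{\eta}{x}=R(x)$, if and only if $x\in C_\sigma$.
\item[(ii)] The sets $\ri F_\sigma$, for feasible $\sigma\succeq s$, form a partition of $F_s$.
\item[(iii)] A vector $x$ solves $\Pb_\lambda(y)$ if and only if $\Phi^*p\in\partial R(x)$ for $p=(y-\Phi x)/\lambda$. It solves $\Pb_0(\Phi x)$ if and only if $\Phi^*p\in\partial R(x)$ for some $p$. In either case, if $\Phi^*p\in\ri F_\sigma$ and $(H_\sigma)$ holds, then $x$ is the only solution.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\eta=Du$ with $u=\sigma$ on $I_\sigma$ and $|u_j|<1$ elsewhere. Then $\dotp{u}{D^*x}=\|D^*x\|_1$ exactly when $x\in C_\sigma$. This proves (i), and shows that $\eta$ determines $\sigma$. Every face of $Z$ is exposed, hence of the form $F_\sigma$, and (ii) follows.

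The equivalences in (iii) are the first-order optimality conditions. Any other solution $x'$ satisfies $\Phi x'=\Phi x$ and $R(x')=R(x)$; for $\lambda>0$ this follows from strict convexity of the squared norm. Thus $R(x')=\dotp{\Phi^*p}{x'}$. By (i), both $x$ and $x'$ lie in $C_\sigma\subset\G_\sigma$, where $\Phi$ is injective.
\end{proof}

\begin{lem}\label{lem:dual}
Assume $(H_\sigma)$. Then $\RR^N=\G_\sigma\oplus\Nn_\sigma$. For $z\perp\Phi\G_\sigma$, the vector $\Phi^*(p_\sigma+z)$ lies in $F_\sigma$ if and only if
\[
\dotp{z}{\Phi h}\le R_\sigma(h)\quad\text{for all }h\in\Nn_\sigma\setminus\{0\}.
\]
It lies in $\ri F_\sigma$ if and only if all these inequalities are strict. In particular, $\IC(\sigma)<1$ if and only if $R_\sigma>0$ on $\Nn_\sigma\setminus\{0\}$.
\end{lem}
\begin{proof}
The map $A_\sigma\Phi^*\Phi$ is a projector with range $\G_\sigma$ and kernel $\Nn_\sigma$. The vector $\eta=\Phi^*(p_\sigma+z)$ lies in the affine hull $e_\sigma+\G_\sigma^\perp$ of $F_\sigma$. So it lies in $F_\sigma$, respectively in $\ri F_\sigma$, exactly when $R_\sigma(h)-\dotp{\eta}{h}$ is nonnegative, respectively positive, for all $h\notin\G_\sigma$. This difference is invariant under translation by $\G_\sigma$. On $\Nn_\sigma$ we have $\dotp{p_\sigma}{\Phi h}=0$.
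\end{proof}

\begin{lem}\label{lem:cand}
Assume $(H_\sigma)$ and $s\preceq\sigma$. A solution of $\Pb_\lambda(y)$ with sign $\sigma$ must equal the vector $\hat x$ of \eqref{eq:cand}. Moreover $(y-\Phi\hat x)/\lambda=p_\sigma+\Pi_\sigma w/\lambda$.
\end{lem}
\begin{proof}
Projecting the optimality condition on $\G_\sigma$ gives $P_{\G_\sigma}\Phi^*(y-\Phi x)=\lambda e_\sigma$. Since $x_0\in\G_\sigma$, the only solution of this equation in $\G_\sigma$ is $\hat x$. The last formula follows by substitution.
\end{proof}

\begin{lem}\label{lem:wishart}
Let $\Phi$ be standard Gaussian, let $\sigma\ne0$ be feasible, and write $m=m_\sigma$, $e=e_\sigma$. If $m>Q$, then almost surely $P_{\G_\sigma}\Phi^*p=e$ has no solution. If $m\le Q$, then almost surely $(H_\sigma)$ holds and
\[
\|p_\sigma\|=\frac{\|e\|}{\xi},\qquad\Phi^*p_\sigma=e+\frac{\|e\|}{\xi}\,g,\qquad A_\sigma e=\frac{e-\|e\|\zeta}{\xi^2}.
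\]
Here $\xi,g,\zeta$ are independent, $\xi$ has the law of $\chi_{Q-m+1}$, $g$ is standard Gaussian in $\G_\sigma^\perp$, and $\zeta$ has the law of $g'/\chi_{Q-m+2}$ in Theorem~\ref{thm:law}.
\end{lem}
\begin{proof}
If $m>Q$, the range of $P_{\G_\sigma}\Phi^*$ is a proper subspace of $\G_\sigma$ with a rotation invariant law. It almost surely misses $e\ne0$.

Let $m\le Q$. Take an orthonormal basis $U=[e/\|e\|,U_2]$ of $\G_\sigma$. The Gaussian matrix $\Phi U=[X_1,X_2]$ is almost surely injective. Put
\[
\zeta_0=X_2^+X_1,\qquad\rho=X_1-X_2\zeta_0,\qquad\xi=\|\rho\|,\qquad\zeta=U_2\zeta_0 .
\]
Then $\Phi(e/\|e\|-\zeta)=\rho$ and $P_{\G_\sigma}\Phi^*\rho=\xi^2e/\|e\|$. Hence $p_\sigma=\|e\|\rho/\xi^2$, and the three formulas hold with $g=P_{\G_\sigma^\perp}\Phi^*\rho/\xi$.

The restriction of $\Phi$ to $\G_\sigma^\perp$ is independent of $\Phi U$. So $g$ is standard Gaussian and independent of $\Phi U$. Given $X_2$, the vectors $\rho$ and $\zeta_0$ depend on orthogonal components of $X_1$, and $\xi$ has the law of $\chi_{Q-m+1}$. Thus $\xi$ and $\zeta$ are independent.

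It remains to identify the law of $\zeta_0$ when $m\ge2$. This law is rotation invariant. The first coordinate of $\zeta_0$ is $\dotp{\rho'}{X_1}/\|\rho'\|^2$, where $\rho'$ is the component of the first column of $X_2$ orthogonal to the other $m-2$. It is therefore a standard Gaussian divided by an independent $\chi_{Q-m+2}$. A rotation invariant law is determined by one marginal.
\end{proof}

We also use three classical facts about standard Gaussian vectors.
\begin{enumerate}
\item[(G1)] If $f$ is $L$-Lipschitz, then $\PP(f\ge\EE f+t)\le\exp(-t^2/2L^2)$ and $\mathrm{Var}f\le L^2$. Consequently $\sqrt{n-1}\le\EE\chi_n\le\sqrt n$. Also, if $f\ge0$ is $1$-Lipschitz and $u\ge1$, then
\[
\PP\big(|f-(\EE f^2)^{1/2}|>u\big)\le2\exp(-(u-1)^2/2).
\]
\item[(G2)] (Gordon \cite{G85}.) If $B$ is a compact subset of the centered ball of radius $L$, and $g_1,g_2$ are independent, then
\[
\EE\min_{\theta_1^2+\theta_2^2=1}\ \max_{h\in B}\dotp{h}{\theta_1g_1+\theta_2g_2}\ge\EE\max_{h\in B}\dotp{h}{g_1}-\sqrt2L .
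\]
\item[(G3)] (Gordon \cite{G88}; see also \cite{TOH}.) Let unit vectors $u_i,v_j$ and reals $c_{ij}$ depend continuously on indices in compact sets. If $\Gamma$ is a standard Gaussian matrix and $g_1,g_2$ are independent, then
\[
\PP\big(\min_i\max_j\,\dotp{v_j}{\Gamma u_i}+c_{ij}\le0\big)\le2\,\PP\big(\min_i\max_j\,\dotp{g_1}{u_i}+\dotp{g_2}{v_j}+c_{ij}\le0\big).
\]
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:small}}

\begin{proof}
Under $(H_\sigma)$ we have $\hat x\in\G_\sigma$ and, for $i\in I_\sigma$,
\[
\sigma_i\dotp{d_i}{\hat x}=|\dotp{d_i}{x_0}|+\sigma_i\dotp{\Phi A_\sigma d_i}{w}-\lambda b_i,\qquad\|\Phi A_\sigma d_i\|=a_i>0 .
\]
So $\hat x$ has sign $\sigma$ for all $\|w\|<\varepsilon$ if and only if the second family of inequalities in \eqref{eq:region} holds.

Assume (b). For $\|w\|<\varepsilon$ and $h\in\Nn_\sigma\setminus\{0\}$,
\[
\dotp{\Pi_\sigma w}{\Phi h}\le c_\sigma\|w\|R_\sigma(h)<\lambda R_\sigma(h).
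\]
By Lemmata~\ref{lem:dual} and~\ref{lem:cand}, $\Phi^*(y-\Phi\hat x)/\lambda\in\ri F_\sigma$. Since $\hat x$ has sign $\sigma$, it is the unique solution by Lemma~\ref{lem:faces}.

Assume (a), and let $x^\star$ be the solution for $w=0$. If $h\in\Ker\Phi\cap\G_\sigma$, the objective is affine in $t$ along $x^\star+th$ for small $|t|$. It is minimal at $t=0$, hence constant, and uniqueness forces $h=0$. This proves $(H_\sigma)$. By Lemma~\ref{lem:cand} the solution is $\hat x$ for every $\|w\|<\varepsilon$, which gives the second family in \eqref{eq:region}.

By Lemma~\ref{lem:dual}, $\dotp{w}{\Phi h}\le\lambda R_\sigma(h)$ for all such $w$ and all $h\in\Nn_\sigma$. That is,
\[
\varepsilon\|\Phi h\|\le\lambda R_\sigma(h)\qquad(h\in\Nn_\sigma).
\]
If $R_\sigma(h)=0$, then $\Phi h=0$ and $x^\star+th$ is a solution for small $t>0$, so $h=0$. Thus $\IC(\sigma)<1$, and the last display says that $c_\sigma\varepsilon\le\lambda$.
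\end{proof}

\subsection{Proof of Theorem~\ref{thm:beyond}}

\begin{proof}
We construct one solution, deduce all the others, and then identify their signs. Put $\eta_0=\Phi^*p_0$ and $W=W_{s^-}$.

\emph{1) The bias.} The normal cone of $F_s$ at $\eta_0$ is $\{h:\dotp{\eta_0}{h}=R_s(h)\}$. It equals $W_s$, by the computation in Lemma~\ref{lem:faces}(i). Since $F_s$ is a polyhedron, the optimality condition for $p_0$ is $-p_0\in\Phi W_s$. So $V\ne\emptyset$. Averaging elements of $V$, we fix $v\in V$ such that $s_j^+\dotp{d_j}{v}>0$ for all $j\in I_{s^-}\setminus I_s$. Note that $\pm x_0$ and $\pm v$ belong to $W$.

\emph{2) One solution.} Let $z=P_{\Phi W}(w)$ and $\rho=w-z$. Then $\|z\|,\|\rho\|\le\|w\|$, $\dotp{\rho}{z}=0$, and $\dotp{\rho}{\Phi h'}\le0$ for all $h'\in W$. The cone $W$ is finitely generated. By Carath\'eodory's theorem, $z=\Phi h$ for some $h\in W$ with $\|h\|\le M\|z\|$, where $M$ depends only on $\Phi$ and $W$. Put
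\[
x=x_0+\lambda v+h,\qquad p=(y-\Phi x)/\lambda=p_0+\rho/\lambda .
\]
For $c$ large and $\tilde c$ small, the term $D^*x_0$ determines the sign of $D^*x$ on $I_s$, and the term $\lambda D^*v$ determines it on $I_{s^-}\setminus I_s$. Outside $I_{s^-}$ we have $D^*x=D^*h$. Hence $s^-\preceq\sign(D^*x)\preceq s^+$.

By Lemma~\ref{lem:faces}(i), the normal cone of $Z$ at $\eta_0$ is $C_{s^+}$, which is contained in $W$. So $\Phi^*\rho$ lies in the tangent cone of the polytope $Z$ at $\eta_0$, and $\Phi^*p\in Z$ if $c$ is large enough. Moreover $\rho$ is orthogonal to $\Phi x_0$, $\Phi v$ and $z$. Therefore $\dotp{\Phi^*p}{x}=\dotp{\eta_0}{x}=R(x)$, and $x$ is a solution.

\emph{3) All solutions.} The solutions are the vectors $x'$ with $\Phi x'=\Phi x$ and $R(x')=R(x)$. The first equality gives $\dotp{\eta_0}{x'}=R(x)$. The second is then equivalent to $x'\in C_{s^+}$. This proves \eqref{eq:solset}.

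\emph{4) The signs.} Assume $(H_{s^+})$. Then \eqref{eq:solset} is a singleton, and $\Phi$ maps the faces of $W$ bijectively to those of $\Phi W$. By step 2, the sign of $x$ is determined by the face of $W$ whose relative interior contains $h$. Let $s^-\preceq\sigma\preceq s^+$ be feasible. A vector of sign $\sigma$ belongs to $W$, and its face produces the sign $\sigma$. The vectors $w$ that project into the relative interior of a given face of $\Phi W$ form the sum of that relative interior and of the normal cone there. These two cones span complementary subspaces, so their sum has nonempty interior.

Finally, suppose $\IC(s)\le1$. Then $\Phi^*p_s\in F_s$, so $p_0=p_s$ by minimality of $\|p_s\|$. Hence $V=\{-A_se_s\}\subset\G_s$ and $s^-=s$. Conversely, if $s^-=s$, then $p_0\in\Phi\G_s$, so $p_0=p_s$ and $\IC(s)\le1$. In this situation $\IC(s)<1$ means $\eta_0\in\ri F_s$, that is, $s^+=s$.
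\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

\begin{proof}
Let $\mathcal L$ be the objective of $\Pb_\lambda(y)$. It is strictly convex on $\G$. Every $x\in\G$ lies in $C_\sigma$ for some $\sigma\in S(I)$, as one sees by adding to $x$ a small multiple of a vector whose sign has support $I$.

Assume (b). Let $x\in\G$, choose $\sigma$ as above, and let $h\in\Nn\setminus\{0\}$. Then $R(x+h)\ge R_\sigma(x+h)=R(x)+R_\sigma(h)$, and $\dotp{y-\Phi x}{\Phi h}=\dotp{w}{\Phi h}$. Therefore
\[
\mathcal L(x+h)-\mathcal L(x)\ge\lambda R_\sigma(h)-\dotp{w}{\Phi h}\ge(\lambda-c\|w\|)R_\sigma(h)>0 .
\]
All solutions thus lie in $\G$, which proves (a).

Projecting the optimality condition on $\G$ gives $x^\star-x_0=A\Phi^*w-\lambda A\eta$ with $\eta\in P_\G Z$. The set $P_\G Z$ is the convex hull of the $e_\sigma$, $\sigma\in S(I)$, because both have support function $R$ on $\G$. Since $\|A\Phi^*\|^2=\|A\|$, the error bound follows.

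Assume (a). Fix $\sigma\in S(I)$ and $\lambda>c$. Choose $x_0$ of sign $\sigma$ so large that $\hat x$ has sign $\sigma$ for all $\|w\|<1$. Then $\hat x$ is stationary for the restriction of $\mathcal L$ to $\G$, so by (a) it is the unique solution. Theorem~\ref{thm:small} with $\varepsilon=1$ gives $\IC(\sigma)<1$ and $c_\sigma\le\lambda$. Let $\lambda$ decrease to $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}

\begin{proof}
\emph{1) The law.} If $m>Q$, then $(H_\sigma)$ fails. Otherwise we apply Lemma~\ref{lem:wishart}. The inequality $\IC(\sigma)<1$ means $\|e\|g/\xi\in\ri K_\sigma$. The inequality $b_j<0$ means $\sigma_j\dotp{d_j}{\zeta-e/\|e\|}>0$. The product formula follows from independence.

We also have $\|\Phi^*p_\sigma\|^2/\|p_\sigma\|^2=\xi^2+\|g\|^2$. Realize $\xi$ as the norm of a standard Gaussian vector $g''\in\RR^{Q-m+1}$. Then $(g'',g)$ is standard Gaussian in dimension $Q+N+1-2m$. Stability depends only on its direction and on $\zeta$, and both are independent of its norm. This proves \eqref{eq:chi}.

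\emph{2) Existence.} If $\sigma$ is stable, then $\Phi^*p_\sigma\in\ri F_\sigma\subset F_s$, and $x_0$ is identifiable by Lemma~\ref{lem:faces}.

For the converse, note that almost surely $b_j\ne0$ for every feasible $\sigma\succeq s$ with $m_\sigma\le Q$ and every $j\in I_\sigma$. Indeed $P_{\G_\sigma}d_j\ne0$. If this vector is parallel to $e$, then $\dotp{d_j}{\zeta-e/\|e\|}$ is a nonzero constant. Otherwise this scalar product has a density.

Discard the null events above and those of Lemma~\ref{lem:wishart}, which are finite in number. Suppose that $x_0$ solves $\Pb_0(\Phi x_0)$, and let $\sigma=s^+$. Since $P_{\G_\sigma}\Phi^*p_0=e_\sigma$, we have $m_\sigma\le Q$ and $(H_\sigma)$. Since $V\ne\emptyset$, we have $p_0\in\Phi\G_\sigma$. Hence $p_0=p_\sigma$ and $-A_\sigma e_\sigma\in W_s$. This gives $\IC(\sigma)<1$ and $b_j\le0$ on $I_\sigma\setminus I_s$. As $b_j\ne0$, the sign $\sigma$ is stable.
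\end{proof}

We record what step 2 shows: almost surely, if $\Phi^*p\in F_s$ for some $p$, then $s^+$ is stable and $p_0=p_{s^+}$.

\subsection{Proof of Theorem~\ref{thm:threshold}}

\begin{proof}
Write $m=m_s$ and $e=e_s$, and use Lemma~\ref{lem:wishart} with $\sigma=s$. The gauge $\|\cdot\|_K$ is the support function of the polar of $K_s$ in $\G_s^\perp$. The largest norm of a point of this polar is $1/r$, so the gauge is $(1/r)$-Lipschitz.

(i) The sign $s$ is stable exactly when $f=\|e\|\,\|g\|_K-\xi$ is negative. This is a $\sqrt{1+\omega^2}$-Lipschitz function of a standard Gaussian vector, and $\EE f\le\sqrt\nu-\sqrt{Q-m}\le-t$. Apply (G1).

(ii) Given the restriction of $\Phi$ to $\G_s$, the vectors $p_s$ and $\Pi_sw$ are fixed and orthogonal. Hence $\Phi^*\Pi_sw=\|\Pi_sw\|g_2$, where $g_2$ is standard Gaussian in $\G_s^\perp$ and independent of $(g,\xi)$. When $\Pi_sw=0$, we take any such $g_2$.

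Suppose that a solution of sign $s$ exists for some $\lambda$. By Lemma~\ref{lem:cand},
\[
\frac{\|e\|}{\xi}\,g+\frac{\|\Pi_sw\|}{\lambda}\,g_2\in K_s .
\]
The pair of coefficients has Euclidean norm at least $\|e\|/\xi$. Therefore
\[
f_2=\|e\|\min_{\theta_1^2+\theta_2^2=1}\|\theta_1g+\theta_2g_2\|_K-\xi\le0 .
\]
This event does not involve $\lambda$. The function $f_2$ is $\sqrt{1+\omega^2}$-Lipschitz, and (G2) gives $\EE f_2\ge\sqrt\nu-\sqrt2\,\omega-\sqrt{Q-m+1}\ge t$. Apply (G1) to $-f_2$.

(iii) If $\omega^2/\nu\to0$, apply (i), and (ii) with $w=0$, for $t=\gamma\sqrt\nu/4$. Otherwise $\omega^2\ge c\nu$ along a subsequence, for some $c>0$. A point of norm $1/r$ in the polar gives $\|e\|\,\|g\|_K\ge\omega g_0$, with $g_0$ a standard Gaussian variable independent of $\xi$. For $Q=m+\lceil(1+\gamma)\nu\rceil$ and $\nu$ large, $\EE\xi^2\le3\nu$, so $\PP(\xi^2\le6\nu)\ge1/2$. Then $s$ fails to be stable with probability at least $\frac12\PP(g_0\ge\sqrt{6/c})$, which does not tend to zero.
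\end{proof}

\subsection{Proof of Theorem~\ref{thm:df}}

\begin{proof}
Write $F=F_s$ and $q=\exp(-(u-1)^2/2)$. Let $g\in\RR^N$ and $h\in\RR^Q$ be independent standard Gaussian vectors. Put
\[
\varphi(t)=\dist(g,tF)=\max_{\|x\|\le1}\ \dotp{g}{x}-tR_s(x),\qquad\psi(t)=\sqrt{\delta(t)} .
\]
Both functions are convex on $[0,\infty)$, and $\varphi(t)$ is $1$-Lipschitz in $g$. Since $0\notin F$, we have $\psi(t)\to\infty$. Let $t_0$ minimize $\psi$, and let $\psi_*=\psi(t_0)$.

For a closed set $\mathcal A\subset\RR^N$,
\begin{equation}\label{eq:escape}
\PP\big(\Phi^*p\in\mathcal A\text{ for some unit vector }p\big)\le2\,\PP\big(\dist(g,\mathcal A)\le\|h\|\big).
\end{equation}
For compact $\mathcal A$ this is (G3) applied to $\min_{p,a}\max_x\dotp{x}{\Phi^*p-a}$, over unit vectors $p,x$ and $a\in\mathcal A$. The general case follows by exhaustion.

\emph{1) Part (i).} Let $[t',t'']=\{t\ge0:\psi(t)\le\psi_*+3u\}$, with midpoint $\bar t$. By (G1), with probability at least $1-10q$, we have $|\varphi-\psi|\le u$ at $t_0,t',t'',\bar t$, and $\|h\|\le\sqrt Q+u$. Then $\varphi(t'')>\varphi(t_0)$, and likewise $\varphi(t')>\varphi(t_0)$ if $t'>0$. So $\varphi$ attains its minimum on $[t',t'']$. On this interval, convexity gives
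\[
\varphi(t)\ge2\varphi(\bar t)-\varphi(2\bar t-t)\ge2(\psi_*-u)-(\psi_*+4u)=\psi_*-6u>\|h\| .
\]
Apply \eqref{eq:escape} to $\mathcal A=\bigcup_{t\ge0}tF$. With probability at least $1-20q$, no $p$ satisfies $\Phi^*p\in F$. This proves (i).

\emph{2) A typical event.} We turn to (ii). Choose $t_1\in(t_0,t_Q)$ with $\psi(t_1)=\sqrt Q-3u$. Let $a_*=P_{t_QF}(g)$ and $\mu^2=\EE\|a_*\|^2$. Almost everywhere, the Jacobian of $g\mapsto g-a_*$ is the orthogonal projector on $\G_{\sigma(g)}$. Gaussian integration by parts gives $\EE\dotp{g}{g-a_*}=\df(t_Q)$, whence
\begin{equation}\label{eq:mu}
\mu^2=N+Q-2\df(t_Q).
\end{equation}
Let $\mathcal E$ be the event that $|\varphi-\psi|\le u$ at $t_0,t_1,t_Q$, that $|\|h\|-\sqrt Q|\le u$, and that $|\|a_*\|-\mu|\le u$. By (G1), $\PP(\mathcal E^c)\le10q$.

\emph{3) A certificate of small norm.} Suppose that no $p$ with $\|p\|\le1$ satisfies $\Phi^*p\in t_1F$. By separation, $\|\Phi x\|+t_1R_s(x)<0$ for some unit vector $x$. By (G3), this has probability at most
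\[
2\,\PP\big(\min_{\|x\|=1}\|h\|-\dotp{g}{x}+t_1R_s(x)\le0\big)\le2\,\PP\big(\|h\|\le\varphi(t_1)\big)\le20q,
\]
because $\varphi(t_1)\le\sqrt Q-2u<\|h\|$ on $\mathcal E$. Outside this event, $p_0$ exists and $0<\|p_0\|\le1/t_1$. Almost surely there is then a stable sign $\sigma$ with $p_\sigma=p_0$, and
\[
\hat a=\frac{\Phi^*p_\sigma}{\|p_\sigma\|}\in\mathcal C:=\bigcup_{t\ge t_1}tF .
\]

\emph{4) The norm of $\hat a$.} The set $\mathcal C$ is closed and convex. On $\mathcal E$ we have $\varphi(t_0)\le\sqrt Q-5u<\sqrt Q-4u\le\varphi(t_1)$. So $\varphi$ increases on $[t_1,\infty)$, and $\dist(g,\mathcal C)\ge\sqrt Q-4u$. Every $a\in\mathcal C$ with $\|g-a\|\le\sqrt Q+u$ therefore satisfies
\[
\|a-P_{\mathcal C}(g)\|^2\le\|g-a\|^2-\dist(g,\mathcal C)^2\le10u\sqrt Q .
\]
This applies in particular to $a_*$. Since $u\le\sqrt Q/6$, every such $a$ satisfies
\[
\big|\|a\|-\mu\big|\le u+2\sqrt{10u}\,Q^{1/4}<\Delta:=7\sqrt u\,Q^{1/4}.
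\]
Let $\mathcal A=\{a\in\mathcal C:|\|a\|-\mu|\ge\Delta\}$. We have shown that $\dist(g,\mathcal A)>\|h\|$ on $\mathcal E$. By \eqref{eq:escape}, $\PP(\hat a\in\mathcal A)\le20q$.

\emph{5) From the norm to the dimension.} Apply \eqref{eq:chi} and (G1) conditionally on each value of the stable sign. Outside an event of probability at most $2q$,
\[
\big|\|\hat a\|-\sqrt{Q+N+1-2m_\sigma}\big|\le u .
\]
Altogether, with probability at least $1-42q$, the numbers $\mu$ and $\sqrt{Q+N+1-2m_\sigma}$ differ by at most $\Delta+u\le7.5\sqrt u\,Q^{1/4}$. Both are at most $\sqrt{N+Q}$. Comparing their squares by \eqref{eq:mu}, we get
\[
|m_\sigma-\df(t_Q)|\le\tfrac12+7.5\,Q^{1/4}\sqrt{u(N+Q)},
\]
which implies (ii).
\end{proof}

\section*{Conclusion}

We determined the exact range of validity of the sign recovery theorem of \cite{VPDF}, and described the low-noise solutions when its criterion fails. For Gaussian measurements, the selected sign has an explicit law for every dictionary. Identifiability begins near $Q=\delta_*$, while sign recovery has its threshold at $Q=m_s+\nu$. Total variation shows that these can be far apart. Two questions remain: an estimate of the selected dimension that is accurate when $Q\lesssim N^{2/3}$, and the extension to non-Gaussian measurements.

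\end{document}
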